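\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A completely amenable topological group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that there are infinitely many inaccessible cardinals, we construct a non-trivial topological group which has no non-trivial completion flows and which is not oscillation stable. Under this hypothesis, this answers two questions of Zucker. The main tool is an approximate Ramsey theorem for saturated metric spaces equipped with a free group action.
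\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a Hausdorff topological group. A function $f : G \to \R$ is \emph{left uniformly continuous} if for every $\varep > 0$ there is a neighbourhood $V$ of the identity such that $|f(g) - f(h)| \leq \varep$ whenever $g^{-1}h \in V$. Such a function extends continuously to the left completion $\widehat{G}$ of $G$, which is a topological semigroup; we denote the extension by $f$ as well. The group $G$ is \emph{oscillation stable} if for every bounded left uniformly continuous $f$ and every $\varep > 0$ there is $\eta \in \widehat{G}$ such that
$$|f(\eta g) - f(\eta h)| \leq \varep \quad \text{for all } g, h \in G.$$
Kechris, Pestov and Todorcevic \cite{KPT} introduced this notion and asked whether any non-trivial group satisfies it. The Polish case was settled in \cite{H} (see \cite{M} for a simpler proof).

\begin{thm}[Hjorth] No non-trivial Polish group is oscillation stable. \end{thm}

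A dynamical counterpart of oscillation stability arises in Zucker's work \cite{Z} on big Ramsey degrees. A \emph{$G$-flow} is a non-empty compact Hausdorff space $Y$ with a continuous right action of $G$. The action extends continuously to $\widehat{G}$. A point $y \in Y$ is a \emph{completion point} if the orbit $y\eta G$ is dense for every $\eta \in \widehat{G}$, and $Y$ is a \emph{completion flow} if it has such a point. Minimal flows are completion flows, and so are the flows generated by big Ramsey structures. The group $G$ is \emph{completely amenable} if all of its completion flows are singletons. As shown in \cite{Z},
$$\text{oscillation stable} \implies \text{completely amenable} \implies \text{extremely amenable},$$
and the second implication cannot be reversed. Zucker left open whether the first one can be reversed \cite[Section 1]{Z}, and asked whether there is any non-trivial completely amenable group \cite[Question 8.4]{Z}. We answer both questions from a large cardinal hypothesis. Throughout, \emph{inaccessible} means uncountable, regular and strong limit.

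\begin{thm}\label{mainthm} Suppose there are infinitely many inaccessible cardinals. Then there is a non-trivial Hausdorff topological group $G$ with the following properties:
\begin{enumerate}[(i)]
\item For every left uniformly continuous $f : G \to \R$, every finite $F \subseteq G$ and every $\varep > 0$ there is $\eta \in \widehat{G}$ such that
$$|f(\eta g h) - f(\eta g)| \leq \varep \quad \text{for all } g \in G \text{ and } h \in F.$$
\item $G$ is completely amenable.
\item $G$ is not oscillation stable.
\end{enumerate}
\end{thm}

We do not know whether the hypothesis can be removed. The group is not Polish, so the theorem does not address the versions of Zucker's question for Polish groups; by (iii), it also leaves the question from \cite{KPT} open.

The group $G$ acts on an increasing union of metric spaces $X_n$, where $X_{n+1}$ is a bundle with fibre $X_n$ over a much larger saturated space. A Ramsey theorem for the base allows us to make a function on $X_{n+1}$ almost constant on a subbundle, and in particular along entire fibres. There are two difficulties. The higher levels of the tower pass further functions down to level $n+1$, and we have to keep the number of these small. Moreover, the embeddings supplied by the Ramsey theorem have to be pointwise limits of elements of $G$.

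Several ingredients come from the study of Urysohn spaces. We extend isometry groups by the method of Kat\v{e}tov \cite{Ka} and Uspenskij \cite{U} (see also \cite{KM, KSW}). Metric spaces with finitely many distances were used to study oscillation stability by Lopez-Abad and Nguyen Van Th\'e \cite{LN}, and the induction on the minimum of a distance function in Section 3 is modelled on the notion of largeness of Nguyen Van Th\'e and Sauer \cite{NS}. Our use of the conjugacy of generic families of automorphisms is in the spirit of Lascar and Shelah \cite{LS}. The versions of these tools which we need are proved below.

Section 2 introduces the spaces which serve as bases and shows how to saturate them equivariantly. Section 3 contains the Ramsey theorem. In Section 4 we build the tower and prove Theorem \ref{mainthm}.

\section{Saturated metric spaces with a free group action}
Until further notice we fix a discrete group $K$, an integer $N \geq 2$ and an inaccessible cardinal $\kappa > |K|$. A set is \emph{small} if its cardinality is less than $\kappa$. Recall that $\kappa^{<\kappa} = \kappa$ and that the power set of a small set is small.

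\begin{defi} Let $D$ be a set with a free right action of $K$ and a $K$-invariant metric $d$ with values in $\{0, \dots, N\}$. A \emph{path} is a sequence $x_0, \dots, x_n$ in $D$ such that $d(x_i, x_{i+1}) < N$ for all $i < n$; its \emph{length} is the sum of these distances. The path is \emph{twisted} if $x_n = x_0 k$ for some $k \neq 1$. We call $D$ a \emph{space} if every twisted path has length at least $2N$. \end{defi}

\emph{Subspaces} are $K$-invariant subsets and \emph{embeddings} are $K$-equivariant isometric maps. Automorphisms act on the left. The empty space is allowed, and $d(x, \varnothing) := N$. Considering paths with two steps, we see that
\begin{equation}\label{unique}
\text{for all $x, y \in D$ there is at most one $k \in K$ with $d(x, yk) < N$.}
\end{equation}
In particular, distinct points of one $K$-orbit are at distance $N$.

Let $D$ be a space and let $(D_i)$ be a family of spaces such that each $D_i$ meets $D$ in a common subspace and the sets $D_i \setminus D$ are pairwise disjoint. Their \emph{free amalgam} is $D \cup \bigcup_i D_i$ with the following distance: take the least length of a path each of whose steps lies in $D$ or in some $D_i$, and truncate at $N$.

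\begin{lem}\label{amalgam} The free amalgam is a space which contains $D$ and each $D_i$ as subspaces. \end{lem}

\begin{proof} A path involves only finitely many of the $D_i$, so by induction it suffices to consider two spaces $D, D'$ with intersection $B$. Cut a given path at its visits to $B$. Each segment lies in $D$ or in $D'$, and a segment of length less than $N$ with both ends in $B$ can be replaced by a single step in $B$ without increasing the length. This shows that no distance in $D$ or $D'$ is shortened.

Suppose there is a twisted path from $x$ to $xk$ of length less than $2N$. It must meet $B$. By translating an initial part by $k$ and moving it to the end, we may assume that it starts in $B$. At most one of its segments has length at least $N$. Replacing all other segments by steps in $B$, we obtain a twisted path of length less than $2N$ inside $D$ or inside $D'$, which is impossible. \end{proof}

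In the case of two spaces it follows that
\begin{equation}\label{cross}
d(x, y) = \min\left(\{N\} \cup \{d(x, b) + d(b, y) : b \in B\}\right) \quad \text{for } x \in D,\ y \in D'.
\end{equation}

\begin{defi} Let $H$ be a countable group. An \emph{$H$-space} is a space with an action of $H$ by automorphisms. An $H$-space $D$ of cardinality $\kappa$ is \emph{$H$-saturated} if, whenever $B \subseteq D$ is a small $H$-invariant subspace and $B' \supseteq B$ is a small $H$-space, there is an $H$-equivariant embedding $B' \to D$ which is the identity on $B$. When $H$ is trivial we say that $D$ is \emph{saturated}. \end{defi}

\begin{lem}\label{backforth} Every $H$-equivariant isomorphism between small $H$-invariant subspaces of two $H$-saturated spaces extends to an $H$-equivariant isomorphism of these spaces. \end{lem}

\begin{proof} By saturation we can add any set $HxK$ to the domain or to the range of such a map. A back-and-forth construction of length $\kappa$ completes the proof. \end{proof}

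In particular, the automorphism group of a saturated space is transitive. The next lemma achieves saturation for all countable groups of automorphisms simultaneously, although there may be $2^\kappa$ of them.

\begin{lem}\label{rich} Every space $D$ of cardinality at most $\kappa$ is contained in a space $D^*$ to which the action of $\Aut(D)$ extends, in such a way that $D^*$ is $H$-saturated for every countable $H \leq \Aut(D)$. \end{lem}

\begin{proof} Let $\Gamma := \Aut(D)$. Consider the triples $(H, B, B')$ in which $H$ is a countable group, $B \subseteq B'$ are small $H$-spaces, and $H$ acts faithfully on $B$. Fix one triple of each isomorphism type; there are at most $\kappa$ of them. We construct a continuous increasing chain $(D_\xi)_{\xi < \kappa}$ of spaces of cardinality at most $\kappa$ with compatible actions of $\Gamma$, starting from $D_0 := D$.

Given $D_\xi$ and one of the triples, form the pairs $(\iota, y)$ where $\iota : B \to D_\xi$ is an embedding and $y \in B' \setminus B$, and identify $(\iota \circ h, y)$ with $(\iota, hy)$ for $h \in H$. Extend each $\iota$ to a map $\bar\iota$ on $B'$ by sending $y$ to the class of $(\iota, y)$. By faithfulness, $\bar\iota$ is injective. Since $\overline{\iota \circ h} = \bar\iota \circ h$, we obtain one copy $\bar\iota(B')$ of the space $B'$ for each $H$-orbit of embeddings. Let $D_{\xi+1}$ be the free amalgam of $D_\xi$ with all of these copies, for all of the triples. The rule $\gamma \circ \bar\iota = \overline{\gamma \circ \iota}$ extends the action of $\Gamma$.

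Let $D^*$ be the union of the chain. Suppose $H \leq \Gamma$ is countable, $B \subseteq D^*$ is a small $H$-invariant subspace and $B' \supseteq B$ is a small $H$-space. By enlarging $B$ and freely amalgamating $B'$ with the enlargement, we may assume that $H$ acts faithfully on $B$. We may also identify $(H, B, B')$ with one of the chosen triples. The inclusion $\iota$ maps $B$ into some $D_\xi$ and satisfies $h \circ \iota = \iota \circ h$ for $h \in H$. Hence $h \circ \bar\iota = \bar\iota \circ h$, and $\bar\iota$ is the required embedding. Since $D^*$ contains small subspaces of arbitrarily large cardinality, $|D^*| = \kappa$. \end{proof}

An embedding $i : D \to D'$ is \emph{extensive} if there is a homomorphism $\pi : \Aut(D) \to \Aut(D')$ such that $i \circ \gamma = \pi(\gamma) \circ i$ for all $\gamma$. Such a $\pi$ is necessarily injective. Isomorphisms and the inclusions $D \subseteq D^*$ are extensive, and so are compositions of extensive embeddings.

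\section{Tame extensions}
The aim of this section is the following Ramsey theorem. By a \emph{colouring} we mean a function with small range. Part (1) will allow us to choose the colourings one after another, each in response to the outcome for the preceding ones.

\begin{thm}\label{ramsey} Let $D$ be a saturated space and let $A_0 \subseteq D$ be a small subspace. To every sequence $(\chi_m)_{m < \omega}$ of colourings of $D$ one can assign a sequence $(c_m)_{m < \omega}$ of functions on $D$ and an extensive embedding $i : D \to D$ fixing $A_0$ pointwise, in such a way that:
\begin{enumerate}
\item The function $c_m$ depends only on $\chi_0, \dots, \chi_m$.
\item If $d(z, a) = d(z', a)$ for all $a \in A_0$, then $c_m(z) = c_m(z')$.
\item For all $z \in D$ and $m < \omega$ there is $y \in D$ such that $d(y, i(z)) = 1$ and $\chi_m(y) = c_m(z)$.
\end{enumerate}
\end{thm}

Fix a saturated space $D$ for the remainder of the section. A \emph{type} is the restriction of a function $d(v, \cdot)$, $v \in D$, to a small subspace of $D$. It is an \emph{$r$-type} if all of its values are at least $r$. By saturation, the distances from a point of any extension of a small subspace $B \subseteq D$ to the points of $B$ form a type. Since the axioms for a space involve finitely many points at a time, the union of a small chain of $r$-types is an $r$-type.

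\begin{defi} Let $\chi$ be a colouring of $D$ and let $c$ be a colour. A type is \emph{$0$-good for $c$} if it vanishes at a point of colour $c$. For $1 \leq r \leq N$, a type $p$ is \emph{$r$-good for $c$} if $p$ is an $r$-type and every $r$-type extending $p$ has an extension which is $(r-1)$-good for $c$. \end{defi}

Note that an $r$-type which extends an $r$-good type is $r$-good for the same colour.

\begin{lem}\label{good} For $0 \leq r \leq N$, every $r$-type has an extension which is $r$-good for some colour. \end{lem}

\begin{proof} For $r = 0$, add to the domain the $K$-orbit of a point $v$ which defines the type. Let $r \geq 1$ and suppose that the $r$-type $p$ has no $r$-good extension. Then, for each colour $c$, every $r$-type extending $p$ extends to an $r$-type none of whose extensions is $(r-1)$-good for $c$. Treating the colours in turn and taking unions, we obtain an $r$-type none of whose extensions is $(r-1)$-good for any colour. This contradicts the lemma for $r-1$. \end{proof}

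We now add to $D$ the points which will play the role of $y$ in Theorem \ref{ramsey}. For each $z \in D$ and $m < \omega$ take a new orbit $z^m K$, and make $zK \cup z^m K$ a space by setting $d(z^m k, zk) := 1$ and letting all other non-zero distances be $N$. Let $S$ be the free amalgam of $D$ with all of these spaces and let
$$T := \{z^m : z \in D,\ m < \omega\}.$$
Different pairs $(z, m)$ receive different orbits, so $T$ meets every $K$-orbit at most once. The group $\Gamma := \Aut(D)$ acts on $S$ by $\gamma(z^m k) := (\gamma z)^m k$ and preserves $T$.

For a small subspace $A \subseteq S$, let $\Gamma_A$ be its pointwise stabilizer in $\Gamma$. Then $\Gamma_A$ has fewer than $\kappa$ orbits on $S$. Indeed, $\Gamma_A$ contains $\Gamma_{A'}$ for some small subspace $A' \subseteq D$, and by Lemma \ref{backforth} any two points of $D$ with the same distances to the points of $A'$ lie in one $\Gamma_{A'}$-orbit. The $\Gamma_A$-orbits contained in $T$ will be called \emph{$A$-classes}.

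\begin{defi} Let $A \subseteq S$ be a small subspace. A point $b$ of a space extending $S$ is \emph{$A$-tame} if
\begin{enumerate}[(a)]
\item $d(b, \gamma y) = d(b, y)$ for all $y \in S$ and $\gamma \in \Gamma_A$, and
\item $d(x, bK) \geq d(x, A)$ for all $x \in T$.
\end{enumerate}
It is \emph{tame} if it is $A$-tame for some $A$. \end{defi}

This property is preserved when $A$ is enlarged and when $b$ is replaced by $bk$. Every $y \in S$ is $yK$-tame.

\begin{lem}\label{sharp} There is a space $S^\sharp \supseteq S$ of cardinality $\kappa$, consisting of tame points, such that the action of $\Gamma$ extends to $S^\sharp$ and the following holds: If $B \subseteq S^\sharp$ is a small subspace, then every space obtained by adding a small set of tame points to $S \cup B$ embeds into $S^\sharp$ over $S \cup B$. \end{lem}

\begin{proof} We construct a continuous increasing chain $(S_\xi)_{\xi < \kappa}$ with $S_0 := S$. Given $S_\xi$, consider all pairs $(B, p)$ where $B \subseteq S_\xi$ is a small subspace and $p$ is the function $d(b, \cdot)$ on $S \cup B$, for a tame point $b \notin S \cup B$ of some extension of $S \cup B$. The restriction of $p$ to $S$ is constant on the orbits of some $\Gamma_A$, so there are at most $\kappa$ such pairs. For each of them, extend $S \cup B$ by a new orbit $\{(B, p)\} \times K$, with the distances from $(B, p, 1)$ given by $p$. Let $S_{\xi+1}$ be the free amalgam of $S_\xi$ with these extensions, and set $\gamma(B, p, k) := (\gamma B, p \circ \gamma^{-1}, k)$. The union $S^\sharp$ of the chain has the stated property for extensions by one orbit, since every small subspace lies in some $S_\xi$. The general case follows by adding the orbits one at a time. \end{proof}

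We will prove Theorem \ref{ramsey} by constructing an isomorphism $S^\sharp \to D$. An \emph{$A$-approximation} is an embedding $\theta : B \to D$, where $B \subseteq S^\sharp$ is a small subspace consisting of $A$-tame points. Each $x \in T$ then determines a type $p_x^\theta$ with domain $\theta(B)$, given by
$$p^\theta_x(\theta(b)) := d(x, b).$$
This is a $d(x, A)$-type, and it depends only on the $A$-class of $x$. The following lemma lets us prescribe an extension of this type for an entire class at once.

\begin{lem}\label{class} Let $\theta : B \to D$ be an $A$-approximation and let $C$ be an $A$-class disjoint from $B$. Suppose $d(C, A) \leq r \leq N$, and let $q$ be an $r$-type extending $p_x^\theta$ for $x \in C$. Then $\theta$ extends to an $A$-approximation $\theta' : B' \to D$ such that $p_x^{\theta'} = q$ for all $x \in C$ and
\begin{equation}\label{lower}
d(x, B') \geq \min\{d(x, B),\ d(x, CK) + r\} \quad \text{for all } x \in T.
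\end{equation}
\end{lem}

\begin{proof} Extend $\theta$ to an isomorphism $\theta'$ from an abstract space $B' \supseteq B$ onto $\dom q$, and let $v \in D$ define $q$. We first construct a space $W = CK \cup B'$ which extends both $CK \cup B$ and $B'$ and satisfies
\begin{equation}\label{W}
d(xk, b) = d(vk, \theta'(b)) \quad \text{for } x \in C,\ k \in K,\ b \in B'.
\end{equation}

If $r = 0$ then $C$ meets $A$, so $C$ is a single point $x$. In this case we let $W$ be a copy of $vK \cup \dom q$ in which $x$ corresponds to $v$. This is possible because $x \notin B$, and hence $v \notin \theta(B)$.

If $r \geq 1$ we take $CK$ and $B'$ to be disjoint and use \eqref{W} as a definition. For $r = N$ all of these distances equal $N$ and there is nothing to check, so suppose $1 \leq r < N$. Since $\Gamma_A$ fixes $A$ pointwise, there is $a \in A$ with $d(x, a) \leq r$ for every $x \in C$. Thus $C$ has diameter at most $2r$. Call a step of a path \emph{exceptional} if it joins $xk$ to $x'k'$, where $x, x' \in C$ and $k \neq k'$. Such a step has length at least $2N - 2r$, because $ak, xk, x'k', ak'$ is a twisted path in $S$. Every step between $CK$ and $B'$ has length at least $r$.

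We must show that twisted paths in $W$ have length at least $2N$, and that no path is shorter than the distance between its ends. This is clear for paths which avoid $B'$. A path which meets $B'$ and has an exceptional step has length at least $2N - r > N$. If it is twisted, then it passes between $CK$ and $B'$ at least twice, so its length is at least $2N$. Finally, consider a path which meets $B'$ and has no exceptional step. The equivariant map $W \to D$ which extends $\theta'$ and sends $C$ to $v$ does not lengthen any of its steps. This settles the cases in which the path is twisted or has an end in $B'$. If its ends are $xk$ and $x'k'$ with $x, x' \in C$, then either $k \neq k'$ and its image is twisted, or $k = k'$ and its length is at least $2r \geq d(xk, x'k)$. Hence $W$ is a space.

Now form the free amalgam of $W$ and $S \cup B$ over $CK \cup B$. Formula \eqref{cross} gives \eqref{lower}. It also shows that each $b \in B'$ satisfies condition (a) for $A$-tameness, because the points of $B$ do, and $d(b, \cdot)$ is $\Gamma_A$-invariant on $CK$. Condition (b) follows from \eqref{lower} and the inequality
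\begin{equation}\label{anchor}
d(x, CK) + r \geq d(x, A).
\end{equation}
By Lemma \ref{sharp} we may therefore take $B'$ to be a subspace of $S^\sharp$. \end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}] For $x = z^m$, goodness of $p_x^\theta$ will always refer to the colouring $\chi_m$. Note that $m$ is constant on every class.

Start with the identity map of $A_0$, which is an $A_0$-approximation. Well-order the $A_0$-classes so that $m$ is non-decreasing and treat them in turn, taking unions at limit stages. Since $T \cap A_0 = \varnothing$, tameness keeps the domains disjoint from $T$. Given a class $C$, let $r := d(C, A_0)$. Use Lemma \ref{good} to extend the current type of its members to a type which is $r$-good for some colour, and apply Lemma \ref{class}. Denote this colour by $c(x)$ for $x \in C$. In all later $A_0$-approximations the type of $x$ is still an $r$-type, so it remains $r$-good. We make all choices according to well-orderings fixed in advance. Then the functions $c_m(z) := c(z^m)$ satisfy (1) and (2).

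For $A \supseteq A_0$, call a pair $(A, \theta)$ \emph{admissible} if $\theta$ is an $A$-approximation and $p_x^\theta$ is $d(x, A)$-good for $c(x)$ for every $x \in T$. We have just constructed an admissible pair $(A_0, \theta_0)$. The union of a small increasing chain of admissible pairs is admissible, since for each $x$ the number $d(x, A)$ is eventually constant along the chain.

\begin{claim} If $(A, \theta)$ is admissible and $A' \supseteq A$ is a small subspace of $S$, then there is an admissible pair $(A', \theta')$ with $\theta' \supseteq \theta$. \end{claim}

To see this, regard $\theta$ as an $A'$-approximation and assign to each $x \in T$ the rank $s(x) := d(x, A)$. We extend $\theta$ and lower the ranks, always keeping the type of $x$ $s(x)$-good for $c(x)$. We proceed in rounds $r = N-1, \dots, 0$. At the beginning of round $r$ we will have
$$s(x) = \min\{d(x, A),\ \max\{r+1, d(x, A')\}\}.$$
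During this round we treat in turn the $A'$-classes $C$ with $d(C, A') \leq r < d(C, A)$, taking unions at limit stages. The members of such a class have rank $r+1$ and share their type and their colour $c(x)$. In particular they lie outside the current domain, and their type has an extension $q$ which is $r$-good for $c(x)$. Apply Lemma \ref{class} to $A'$, $C$ and $q$, and lower the rank of the members of $C$ to $r$. If $x \in T \setminus C$ then $x \notin CK$, so \eqref{anchor} gives
$$d(x, CK) + r \geq \max\{r+1, d(x, A')\} \geq s(x).$$
By \eqref{lower}, the new type of $x$ is an $s(x)$-type, and so it is still $s(x)$-good. There are fewer than $\kappa$ classes, so the domain stays small. After the last round $s(x) = d(x, A')$ for all $x$, which proves the claim.

Let $(A, \theta)$ be admissible and let $B := \dom \theta$. We can add any $y \in S^\sharp$ to the domain: choose $A' \supseteq A$ such that $y$ is $A'$-tame, apply the claim, and extend $\theta'$ to $yK$ by the saturation of $D$. We can also add any $w \in D$ to the range. For this, freely amalgamate a copy of $\theta(B) \cup wK$ with $S \cup B$ over $B$. By \eqref{cross} the new points are $A$-tame, so by Lemma \ref{sharp} they can be found in $S^\sharp$. In both cases tameness ensures that the resulting pair is admissible.

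A back-and-forth construction of length $\kappa$ now extends $\theta_0$ to an isomorphism $\theta : S^\sharp \to D$. When a point $x \in T$ belongs to the domain of an admissible pair, it is $A$-tame and so $d(x, A) = 0$. Its type is then $0$-good for $c(x)$, which means that $\theta(x)$ has colour $c(x)$. Thus the restriction $i$ of $\theta$ to $D$ satisfies (3), with $y := \theta(z^m)$. It is extensive because $\Gamma$ acts on $S^\sharp$. \end{proof}

\section{The proof of Theorem \ref{mainthm}}
We first describe one level of the tower. If $E$ is a space and $K$ acts on a set $X$ on the left, let $E \times_K X$ be the quotient of $E \times X$ obtained by identifying $(xk, a)$ with $(x, ka)$. We write $[x, a]$ for the class of $(x, a)$. The group $\Aut(E)$ acts on this set by $l[x, a] := [lx, a]$. The following notion keeps track of the maps which are limits of group elements.

\begin{defi} Let $K$ act on $X$. A pair of maps $\sigma : K \to K$ and $e : X \to X$ is \emph{locally inner} if for all countable $J \subseteq K$ and $P \subseteq X$ there is $c \in K$ such that $\sigma(k) = ckc^{-1}$ for all $k \in J$ and $e(a) = ca$ for all $a \in P$. \end{defi}

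In this case $\sigma$ is an injective homomorphism and $e(ka) = \sigma(k)e(a)$. Given a space $E$ with a base point $o$, let
$$E^\circ := \{x \in E : d(x, o) = d(x, oK)\}.$$
Then $E = E^\circ K$. By \eqref{unique}, the distances from a point $x \in E^\circ$ to the points of $oK$ are determined by the single number $d(x, o)$.

\begin{lem}\label{step} There are a space $E$ of cardinality $\kappa$, a saturated subspace $D \subseteq E$, a point $o \in D$ and a transitive group $L \leq \Aut(E)$ with the following property. Suppose $(\sigma, e)$ is a locally inner pair for an action of $K$ on $X$, and $i : D \to D$ is an extensive embedding. Then there are a map $u : E \to D$ with $u(o) = o$ and $u(E^\circ) \subseteq E^\circ$, and a locally inner pair $(\tau, e')$ for the action of $L$ on $E \times_K X$, such that
$$e'[x, a] = [i(u(x)), e(a)] \quad \text{for all } x \in E,\ a \in X.$$
\end{lem}

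\begin{proof} Let $D = D_0$ be a saturated space, which exists by Lemma \ref{rich}, and choose $o \in D$. Define a continuous chain $(D_\xi)_{\xi < \omega_1}$ by $D_{\xi+1} := D_\xi^*$, and let $L_\xi := \Aut(D_\xi)$. Lemma \ref{rich} identifies $L_\xi$ with a subgroup of $L_{\xi+1}$. At a limit $\xi$, the union of the earlier groups acts faithfully on $D_\xi$ and so is a subgroup of $L_\xi$. Let $E := \bigcup_\xi D_\xi$ and $L := \bigcup_\xi L_\xi$. The action of $L$ on $E$ is faithful, and it is transitive because each $D_{\xi+1}$ is saturated.

Given $\sigma$, let $E^\sigma$ be the quotient of $E \times K$ obtained by identifying $(xk', k)$ with $(x, \sigma(k')k)$, and write $\langle x, k\rangle$ for its elements. Let $K$ act on the second coordinate. Set $d(\langle x, k \rangle, \langle y, k\rangle) := d(x, y)$ and let all remaining distances be $N$. Thus $E^\sigma$ consists of isometric copies of $E$ at mutual distance $N$, one for each right coset of $\sigma(K)$. A twisted path stays in one copy and corresponds to a twisted path in $E$, so $E^\sigma$ is a space. The group $L$ acts faithfully on it through the first coordinate.

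By Lemmas \ref{rich} and \ref{backforth} there is an extensive embedding $\bar{u} : E^\sigma \to D$ sending $\langle o, 1\rangle$ to $o$. Let $u(x) := \bar{u}\langle x, 1\rangle$ and $j := i \circ u$. Clearly $u(E^\circ) \subseteq E^\circ$. Since $i \circ \bar{u}$ is an extensive embedding, there is an injective homomorphism $\tau : L \to L_0$ such that $j(lxk) = \tau(l) j(x) \sigma(k)$, and
\begin{equation}\label{twist}
d(j(x), j(y)k) = \begin{cases} d(x, yk') & \text{if } k = \sigma(k'), \\ N & \text{if } k \notin \sigma(K). \end{cases}
\end{equation}
In particular $e'[x, a] := [j(x), e(a)]$ is well defined.

To see that $(\tau, e')$ is locally inner, take a countable subgroup $H \leq L$, a countable $H$-invariant set $A \subseteq E$ and a countable set $P \subseteq X$. Choose $\xi$ such that $H \leq L_\xi$ and $A \subseteq D_\xi$. By \eqref{unique}, the set
$$J := \{k \in K : d(x, yk) < N \text{ for some } x, y \in A\}$$
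is countable. Let $c \in K$ witness that $(\sigma, e)$ is locally inner on $J$ and $P$. Then
$$d(j(x), j(y) ckc^{-1}) = d(x, yk) \quad \text{for all } x, y \in A,\ k \in K.$$
Indeed, for $k \in J$ this follows from \eqref{twist}. If $k \notin J$ then the right side is $N$. So is the left side, since otherwise \eqref{twist} would give $ckc^{-1} = \sigma(k') = ck'c^{-1}$ for some $k' \in J$.

It follows that $xk \mapsto j(x)ck$, for $x \in A$ and $k \in K$, is a well-defined isomorphism from $AK$ onto $j(A)K$. It intertwines each $h \in H$ with $\tau(h)$. Both $H$ and $\tau(H)$ are countable subgroups of $L_\xi$, so $D_{\xi+1}$ is $H$-saturated for each of the two resulting actions of $H$. By Lemma \ref{backforth}, our isomorphism extends to some $l \in L_{\xi+1}$ with $lhl^{-1} = \tau(h)$ for all $h \in H$. Finally, for $x \in A$ and $a \in P$ we have
$$l[x, a] = [j(x)c, a] = [j(x), ca] = e'[x, a]. \qedhere$$
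\end{proof}

We can now define the group. Let $\kappa_0 < \kappa_1 < \cdots$ be inaccessible and let $N_n := 2^{n+1}$. Let $K_0$ be the trivial group, acting on a one-point set $X_0 = \{\ast\}$. Given $K_n$ and $X_n$, apply Lemma \ref{step} with $(K, N, \kappa) = (K_n, N_n, \kappa_n)$. Denote the resulting objects $E, D, o, L$ by $E_n, D_n, o_n, K_{n+1}$, and let
$$X_{n+1} := E_n \times_{K_n} X_n.$$
Both $K_{n+1}$ and $X_{n+1}$ have cardinality at most $2^{\kappa_n} < \kappa_{n+1}$, so the construction can continue. We identify $a \in X_n$ with $[o_n, a] \in X_{n+1}$ and let $X := \bigcup_n X_n$.

A $K_n$-invariant pseudometric $\rho \leq 1$ on $X_n$ induces a $K_{n+1}$-invariant pseudometric on $X_{n+1}$, in which the distance between $[x, a]$ and $[y, b]$ is
$$\min\left\{1,\ \inf_{k \in K_n} \left(\frac{d(x, yk)}{N_n} + \rho(a, k^{-1}b)\right)\right\}.$$
By \eqref{unique}, at most one term of the infimum is less than $1$. Hence the induced pseudometric extends $\rho$, and it is a metric if $\rho$ is. Let $\rho_n$ be the pseudometric on $X$ obtained by iterating this construction from the zero pseudometric on $X_n$. Then $\rho_0 \geq \rho_1 \geq \cdots$, and $\rho := \rho_0$ is a metric. We have
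\begin{equation}\label{near}
\rho([x, a], [y, a]) \leq d(x, y)/N_n \quad \text{for } x, y \in E_n,\ a \in X_n.
\end{equation}

Let $G$ be the group of all permutations of $X$ which, for every sufficiently large $n$, agree on $X_n$ with an element of $K_n$. It preserves each $\rho_n$. With the topology of pointwise convergence on $(X, \rho)$, it is a Hausdorff topological group. For every $k \in K_n$ there is $l \in K_{n+1}$ with $lo_n = o_n k$, and such an $l$ agrees with $k$ on $X_n$. Repeating this, we see that every element of $K_n$ agrees on $X_n$ with an element of $G$.

\begin{proof}[Proof of Theorem \ref{mainthm}] (i) Let $f$, $F$ and $\varep$ be given. We apply maps to tuples coordinatewise and compare tuples in the maximum metric. There are a finite tuple $\bar{a}$ in $X$ and $\delta > 0$ such that $\rho(g\bar{a}, g'\bar{a}) \leq \delta$ implies $|f(g) - f(g')| \leq \varep/2$. For each $\bar{b} \in G\bar{a}$ choose $g$ with $g\bar{a} = \bar{b}$ and set $f^*(\bar{b}) := f(g)$. Then, for all $g \in G$ and $\bar{b} \in G\bar{a}$,
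\begin{equation}\label{fstar}
\rho(g\bar{a}, \bar{b}) \leq \delta \implies |f(g) - f^*(\bar{b})| \leq \varep/2.
\end{equation}
Choose $s < \omega$ so large that $\bar{a}$ lies in $X_s$, every $h \in F$ agrees on $X_s$ with an element of $K_s$, and $\sum_{n \geq s} 1/N_n \leq \delta$. For $n \geq s$ let $\Omega_n := K_n \bar{a}$. Since $K_{n+1}$ is transitive on $E_n$,
$$\Omega_{n+1} = \{[x, \bar{a}] : x \in E_n\} = \{[x, \bar{b}] : x \in E_n,\ \bar{b} \in \Omega_n\}.$$

For each $n \geq s$ we will apply Theorem \ref{ramsey} to $D_n$, taking the small subspace to be empty if $n = s$ and to be $o_n K_n$ if $n > s$. We define the colourings $\chi_{n,m}$ of $D_n$ by recursion on $m$, and write $c_{n,m}$ for the functions assigned to them. For $n \geq m$ let $\chi_{n,m}$ be constant. If $m > s$, let $\F_{m,m}$ consist of the restriction of $f^*$ to $\Omega_m$, and proceed downwards through $n = m-1, \dots, s$ as follows. Given a finite set $\F_{n+1,m}$ of real functions on $\Omega_{n+1}$, let $\chi_{n,m}(y)$ be the function
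$$\F_{n+1,m} \times \Omega_n \to \R : (\varphi, \bar{b}) \mapsto \varphi([y, \bar{b}]).$$
There are fewer than $\kappa_n$ such functions, so $\chi_{n,m}$ is a colouring. By Theorem \ref{ramsey}(1), $c_{n,m}$ is now determined. If $n > s$, let
$$\F_{n,m} := \{c_{n,m}(z)(\varphi, \cdot) : z \in D_n \cap E_n^\circ,\ \varphi \in \F_{n+1,m}\}.$$
By Theorem \ref{ramsey}(2), $c_{n,m}$ takes at most $N_n + 1$ values on $D_n \cap E_n^\circ$. Thus $\F_{n,m}$ is a finite set of real functions on $\Omega_n$, and the recursion is complete.

Let $i_n : D_n \to D_n$ be the embedding assigned to $(\chi_{n,m})_{m < \omega}$. Starting from the pair $(\sigma_s, e_s)$ of identity maps, Lemma \ref{step} yields maps $u_n$ and locally inner pairs $(\sigma_n, e_n)$ for the actions of $K_n$ on $X_n$, $n \geq s$, such that
$$e_{n+1}[x, a] = [i_n(u_n(x)), e_n(a)].$$
For $n > s$ both $i_n$ and $u_n$ fix $o_n$, so $e_{n+1}$ extends $e_n$. Let $e := \bigcup_{n > s} e_n$. By local innerness, for each finite $P \subseteq X$ there is $g_P \in G$ which agrees with $e$ on $P$. The net $(g_P)$ is Cauchy in the left uniformity; let $\eta \in \widehat{G}$ be its limit.

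\begin{claim} Let $s < n \leq m$, $\varphi \in \F_{n,m}$ and $k \in K_n$. Then there is $w \in \R$ such that, for every $\bar{b} \in \Omega_s$, the tuple $e_n(k\bar{b})$ is within $\sum_{s \leq r < n} 1/N_r$ of a tuple in $\varphi^{-1}\{w\}$. \end{claim}

We fix $m$ and use induction on $n$. For $n = s+1$, write $k\bar{b} = [x, \bar{a}]$ with $x \in E_s$, so that $e_{s+1}(k\bar{b}) = [i_s(u_s(x)), \bar{a}]$. There is $y \in D_s$ at distance $1$ from $i_s(u_s(x))$ with $\chi_{s,m}(y) = c_{s,m}(u_s(x))$. The function $c_{s,m}$ is constant, because the small subspace used at level $s$ is empty. Hence $w := \varphi([y, \bar{a}])$ does not depend on $\bar{b}$, and the assertion follows from \eqref{near}.

Now let $s < n < m$, $\varphi \in \F_{n+1,m}$ and $l \in K_{n+1}$. Write $lo_n = xk$ with $x \in E_n^\circ$ and $k \in K_n$, and let $z := u_n(x) \in D_n \cap E_n^\circ$. For every $\bar{b} \in \Omega_s$ we have
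$$e_{n+1}(l\bar{b}) = e_{n+1}[x, k\bar{b}] = [i_n(z), e_n(k\bar{b})].$$
Choose $y \in D_n$ at distance $1$ from $i_n(z)$ with $\chi_{n,m}(y) = c_{n,m}(z)$. Then $\psi := \varphi([y, \cdot])$ belongs to $\F_{n,m}$. Let $w$ be given by the inductive hypothesis for $\psi$ and $k$. For each $\bar{b} \in \Omega_s$ there is $\bar{b}' \in \psi^{-1}\{w\}$ within $\sum_{s \leq r < n} 1/N_r$ of $e_n(k\bar{b})$. Then $\varphi([y, \bar{b}']) = w$, and $[y, \bar{b}']$ is within $\sum_{s \leq r \leq n} 1/N_r$ of $e_{n+1}(l\bar{b})$. This proves the claim.

Let $g \in G$ and $h \in F$. Choose $m > s$ such that $g$ agrees on $X_m$ with some $k \in K_m$, and apply the claim with $n = m$. Since $\bar{a}$ and $h\bar{a}$ belong to $\Omega_s$, both $e(g\bar{a})$ and $e(gh\bar{a})$ are within $\delta$ of tuples at which $f^*$ takes one and the same value $w$. By \eqref{fstar}, both $f(g_P g)$ and $f(g_P gh)$ are within $\varep/2$ of $w$ for all sufficiently large $P$. Passing to the limit, we obtain $|f(\eta gh) - f(\eta g)| \leq \varep$.

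(ii) Let $y$ be a completion point of a $G$-flow $Y$. Let $\varphi : Y \to \R$ be continuous, $h \in G$ and $\varep > 0$. By the compactness of $Y$, the function $f(g) := \varphi(yg)$ is left uniformly continuous. By (i) there is $\eta \in \widehat{G}$ such that $|\varphi(y'h) - \varphi(y')| \leq \varep$ for all $y' \in y\eta G$. This orbit is dense, so the inequality holds for all $y' \in Y$. As $\varphi$, $h$ and $\varep$ were arbitrary, $G$ acts trivially on $Y$. Since $Y$ has a dense orbit, it is a singleton.

(iii) Let $t_n(g) := \rho_n(\ast, g\ast)$, so that $1 \geq t_0(g) \geq t_1(g) \geq \dots \geq 0$, and let
$$f(g) := \sup\{t_n(g) - t_{n+1}(g) : n \text{ is even}\}.$$
This function is bounded, and it is left uniformly continuous since $|f(g) - f(g')| \leq 2\rho(g\ast, g'\ast)$. For each $n$, use saturation to find $x_n \in D_n$ with $d(x_n, o_n K_n) = N_n$, and choose $h_n \in G$ sending $\ast$ to $[x_n, \ast]$. Then $t_n(h_n) = 1$ and $t_{n+1}(h_n) = 0$. In particular, $G$ is non-trivial.

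Let $\eta \in \widehat{G}$ be the limit of a Cauchy net $(g_\alpha)$ in $G$. The points $g_\alpha \ast$ are eventually within $1/10$ of a fixed point of some $X_m$, and so $t_m(g_\alpha) \leq 1/10$ eventually. For such $\alpha$ and all $n \geq m$, the invariance of the pseudometrics gives
$$t_n(g_\alpha h_n) \geq 9/10 \quad \text{and} \quad t_{n+1}(g_\alpha h_n) \leq 1/10.$$
Therefore $f(\eta h_n) \geq 8/10$ for even $n \geq m$, while $f(\eta h_n) \leq 1/10$ for odd $n \geq m$. Thus $f$ has oscillation at least $7/10$ on $\eta G$ for every $\eta \in \widehat{G}$. \end{proof}

We finish by recording what this says about provability in the usual axioms.

\begin{cor} Suppose that $\mathrm{ZFC}$ is consistent with the existence of infinitely many inaccessible cardinals. Then $\mathrm{ZFC}$ proves neither that every non-trivial topological group has a non-trivial completion flow, nor that every completely amenable group is oscillation stable. \end{cor}

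\begin{proof} By Theorem \ref{mainthm}, both statements fail in every model of $\mathrm{ZFC}$ with infinitely many inaccessible cardinals. \end{proof}

\end{document}
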